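\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{dfs}{Definition}[section]
\newtheorem{lms}[dfs]{Lemma}
\newtheorem{thms}[dfs]{Theorem}
\newtheorem{props}[dfs]{Proposition}
\newtheorem{qus}[dfs]{Question}
\newtheorem{rems}[dfs]{Remark}
\newtheorem{blank}[dfs]{}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ki}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\rank}{\mathrm{rank}\,}

\title{Algebraic Cuntz semigroups without real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a simple, separable, unital, and stably finite C$^*$-algebra in which every Cuntz class is the supremum of an increasing sequence of classes of projections, but which does not have real rank zero. This answers Problem XXXI of Schafhauser, Tikuisis, and White in the negative. More generally, every separable, unital, residually finite-dimensional C$^*$-algebra embeds in a simple quasidiagonal algebra with algebraic Cuntz semigroup, in such a way that distinct components of its unitary group remain distinct. The proof exchanges freely adjoined projections for purely positive elements, continuously along a path.
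\end{abstract}

\maketitle

\section{Introduction}

The Cuntz semigroup of a stably finite C$^*$-algebra has two kinds of elements: the classes of projections, and the remaining, \emph{purely positive}, classes. Perera and Toms made this division the basis of their computations in \cite{PT}. In an algebra of real rank zero the first kind determines the second, since every hereditary subalgebra has an approximate unit of projections (\cite{BP}, \cite{P}). The Cuntz semigroup $\Cu(A)$ is then \emph{algebraic}: each element is the supremum of an increasing sequence of compact elements (\cite{APT}, \cite{CEI}).

Coward, Elliott, and Ivanescu proved the converse for algebras of stable rank one (\cite{CEI}). Their theorem applies to simple, unital, finite algebras which are $\mathcal{Z}$-stable (\cite{R2}), or merely pure (\cite{L2}). Simple finite algebras can have higher stable rank, however (\cite{V}), and the general case is recorded as an open problem by Schafhauser, Tikuisis, and White.

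\begin{blank}[{\cite[Problem XXXI]{STW}}]\label{problem}
Let $A$ be a simple and stably finite C$^*$-algebra such that $\Cu(A)$ is algebraic. Does $A$ have real rank zero?
\end{blank}

\noindent
We show that the answer is no.

\begin{thms}\label{main}
There is a simple, separable, unital, stably finite, and quasidiagonal C$^*$-algebra $B$ such that
\begin{enumerate}[{\rm (i)}]
\item $\Cu(B)$ is algebraic, and $V(B)$ has the Riesz decomposition property;
\item the natural map $\mathrm{U}(B)/\mathrm{U}_0(B)\to\mathrm{K}_1(B)$ is not injective;
\item $B$ does not have real rank zero.
\end{enumerate}
\end{thms}

\noindent
Riesz decomposition is another familiar consequence of real rank zero (\cite{Z}), so adding it to the hypotheses of \ref{problem} does not help. The passage from (ii) to (iii) is a theorem of Lin: if $B$ is unital and of real rank zero, then $\mathrm{U}(B)/\mathrm{U}_0(B)\to\mathrm{K}_1(B)$ is injective (\cite[Lemma 2.2]{L1}).

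Both assertions in (i) come from the following property.

\begin{dfs}\label{propP}
A unital C$^*$-algebra $B$ has property {\rm (P)} if, for every projection $f\in\M_n(B)$, every self-adjoint $h\in f\M_n(B)f$, and every $\epsilon>0$, there are projections $p$ and $p'$, unitarily equivalent in $f\M_n(B)f$, such that
\[
php\geq-\epsilon p\quad\text{and}\quad (f-p')h(f-p')\leq\epsilon(f-p').
\]
\end{dfs}

\noindent
If one asks that $p=p'$, this is real rank zero. Indeed, $s=2p-f$ then satisfies $\mathrm{Re}\,(s(h+2\epsilon s))\geq\epsilon f$, so that $h+2\epsilon s$ is invertible; the converse is clear. Our second result shows how much is gained by allowing $p\neq p'$. We abbreviate ``residually finite-dimensional'' to RFD.

\begin{thms}\label{embed}
Every separable, unital, RFD C$^*$-algebra $A$ embeds unitally in a simple, separable, quasidiagonal C$^*$-algebra $B$ with a tracial state and property {\rm (P)}, in such a way that
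\[
\mathrm{U}(A)/\mathrm{U}_0(A)\to\mathrm{U}(B)/\mathrm{U}_0(B)
\]
is injective.
\end{thms}

Our argument has a loose parallel in \cite{PT}. There, a projection is distinguished from a purely positive element by a spectral gap at zero, and may be exchanged for a purely positive element without disturbing strict inequalities between ranks (see Sections 2 and 5 of that paper). We obtain (P) by adjoining $p$ and $p'$ freely, and we control the result by an exchange of the same kind. Invertibility in the enlarged algebra is expressed by one strict operator inequality. This inequality survives when the new generators are replaced by suitable matrix-valued continuous functions of $h$, which need no spectral gap. The main point is that the space of such replacements is \emph{connected}, so that a whole path of invertible elements can be brought back to the original algebra.

Several of the tools have other sources. Adjoining projective modules and isomorphisms universally goes back to Bergman (\cite{Be}). Linearisation followed by Hahn--Banach separation is the method behind the lossless S-procedure of control theory (\cite{MT}), and a similar separation argument proves the Positivstellensatz of Helton and McCullough (\cite{HM}). Our use of finite-dimensional vector states is in the spirit of Exel and Loring (\cite{EL}). We know of no earlier version of the connectedness results in Section 4.

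Section 2 derives the consequences of (P). In Section 3 we define the basic extension $A\subseteq A'$. Section 4 is linear algebra, and is applied in Section 5 to show that the extension does not merge components of the unitary group. Theorems \ref{main} and \ref{embed} are proved in Section 6, and Section 7 lists some questions which remain.

\section{Projections and the Cuntz semigroup}

For positive elements $a,b$ in the stabilisation of a C$^*$-algebra $B$, we write $a\precsim b$ if $x_kbx_k^*\to a$ for some sequence $(x_k)$. The associated ordered semigroup of equivalence classes is $\Cu(B)$. The class $\langle a\rangle$ is the supremum of the classes $\langle(a-\epsilon)_+\rangle$, and classes of projections are compact (\cite{CEI}). We write $V(B)$ for the Murray--von Neumann semigroup. It has the \emph{Riesz decomposition property} if $x\leq y_1+y_2$ implies that $x=x_1+x_2$ with $x_i\leq y_i$.

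We use two standard facts (\cite[Section 2]{R1}; see also the proof of \cite[Proposition 2.2]{PT}). If $\|a-b\|<\epsilon$, then $(a-\epsilon)_+\precsim b$. If $p$ is a projection and $p\precsim a$, then $p\precsim(a-\delta)_+$ for some $\delta>0$, and $p$ is equivalent to a projection in the hereditary subalgebra generated by $a$.

\begin{props}\label{conseq}
Let $B$ be a unital C$^*$-algebra with property {\rm (P)}. Then:
\begin{enumerate}[{\rm (i)}]
\item $\Cu(B)$ is algebraic;
\item every non-zero hereditary subalgebra of $B$ contains a non-zero projection;
\item $V(B)$ has the Riesz decomposition property.
\end{enumerate}
\end{props}

\begin{proof}
We first show that for every positive $a$ in the stabilisation and every $\epsilon>0$ there is a projection $p$ with
\begin{equation}\label{interp}
(a-\epsilon)_+\precsim p\precsim a.
\end{equation}
Suppose that $a\in\M_n(B)$, and put $\eta=\epsilon/4$. Apply (P) to $f=1_n$ and $h=a-2\eta$, with tolerance $\eta$. Then $pap\geq\eta p$, so $p\precsim a$. Also,
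\[
\|a-a^{1/2}p'a^{1/2}\|=\|(1-p')a(1-p')\|\leq3\eta<\epsilon,
\]
so $(a-\epsilon)_+\precsim p'\sim p$. For general $a$, choose $a_0\in\M_n(B)_+$ with $\|a-a_0\|<\epsilon/3$, and apply the first case to $(a_0-\epsilon/3)_+$ and $\epsilon/3$.

Statement (ii) follows at once from (\ref{interp}). Using (\ref{interp}) repeatedly, we find numbers $\delta_k$ decreasing to zero and projections $p_k$ with $(a-\delta_k)_+\precsim p_k\precsim(a-\delta_{k+1})_+$. This gives (i).

For (iii), let $f\precsim q_1\oplus q_2$ be projections. Then $f=c_1+c_2$ with $c_i\geq0$ and $c_i\precsim q_i$. Apply (P) to $h=c_1-c_2$ and $\epsilon=1/2$. We get $pc_1p\geq p/4$ and $(f-p')c_2(f-p')\geq(f-p')/4$. Hence $p\precsim q_1$ and $f-p\sim f-p'\precsim q_2$.
\end{proof}

\section{Adjoining conjugate projections}

Throughout Sections 3 and 5, $A$ is a separable, unital, RFD C$^*$-algebra, and representations are unital and finite-dimensional. Fix a projection $f\in\M_n(A)$, positive contractions $b_1,b_2\in f\M_n(A)f$, and $\epsilon\in(0,1)$. For a representation $\pi$ of $A$ on $\Hi$, put
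\[
\Ki(\pi)=\pi(f)\Hi^n,\qquad L_i(\pi)=\pi((b_i-\epsilon)_+)\Hi^n\subseteq\Ki(\pi).
\]
We omit $\pi$ when no confusion can arise. The data will be of one of two types.

\smallskip
\noindent\emph{Type I.} We have $b_1=h_-$ and $b_2=h_+$, where $h$ is a self-adjoint contraction in $f\M_n(A)f$ whose spectrum, computed in that algebra, meets $(-\epsilon,\epsilon)$.

\smallskip
\noindent\emph{Type II.} The elements $b_1$ and $b_2$ are projections, and some representation $\sigma$ satisfies
\begin{equation}\label{typeII}
\dim\Ki(\sigma)-\rank\sigma(b_1)-\rank\sigma(b_2)>\dim\sigma.
\end{equation}

\noindent
Type I will produce property (P), and Type II simplicity. In both cases we may fix a representation $\sigma$ with
\begin{equation}\label{room}
\dim L_1(\sigma)+\dim L_2(\sigma)<\dim\Ki(\sigma).
\end{equation}
For Type I this is because $A$ is RFD, so that $h$ has an eigenvalue in $(-\epsilon,\epsilon)$ in some representation.

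\begin{dfs}\label{model}
A \emph{model} is a triple $(\pi,p,v)$, where $\pi$ is a representation of $A$, $p$ is a projection on $\Ki(\pi)$, $v$ is a unitary on $\Ki(\pi)$, and
\[
pL_1=0,\qquad L_2\subseteq vp\Ki.
\]
Form the direct sum of all models, one from each unitary equivalence class. We let $A'$ be the C$^*$-algebra generated in this direct sum by $A$ and the matrix entries of $p$ and $v$.
\end{dfs}

The algebra $A'$ is separable, unital, and RFD. In $f\M_n(A')f$ we have a projection $p$ and a unitary $v$. Putting $p'=vpv^*$ and using $b_i\leq\epsilon f+(b_i-\epsilon)_+$, we obtain
\begin{equation}\label{relations}
pb_1p\leq\epsilon p,\qquad (f-p')b_2(f-p')\leq\epsilon(f-p').
\end{equation}
If the $b_i$ are projections, then in fact $pb_1=0$ and $b_2\leq p'$.

The next lemma gives a large supply of models. With $N=0$, it shows that $A\to A'$ is injective.

\begin{lms}\label{supply}
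Let $\pi$ be a representation of $A$. Suppose that the vectors $z^i_j,r^i_j\in\Ki(\pi)$, where $i=1,2$ and $1\leq j\leq N$, satisfy
\begin{equation}\label{gram}
\langle z^1_j,z^1_k\rangle=\langle z^2_j,z^2_k\rangle,\qquad
\langle r^1_j,r^1_k\rangle=\langle r^2_j,r^2_k\rangle,\qquad
\langle z^i_j,r^i_k\rangle=0
\end{equation}
for all $i,j,k$, and that $z^1_j\perp L_1$ and $r^2_j\perp L_2$. Then, for large $m$, there is a model $(\pi\oplus\sigma^{\oplus m},p,v)$ such that
\begin{equation}\label{exact}
pz^1_j=z^1_j,\qquad pr^1_j=0,\qquad vz^1_j=z^2_j,\qquad vr^1_j=r^2_j
\end{equation}
for every $j$.
\end{lms}

\begin{proof}
Work in $\pi\oplus\sigma^{\oplus m}$, and let $Z^i$ and $R^i$ be the spans of the $z^i_j$ and of the $r^i_j$. The subspace $S'=Z^2+L_2$ is orthogonal to $R^2$. By (\ref{room}), for large $m$ we have
\[
0\leq\dim S'-\dim Z^1\leq\dim L_2\leq\dim\,(Z^1+R^1+L_1)^{\perp}.
\]
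Hence there is a subspace $S\supseteq Z^1$, orthogonal to $R^1+L_1$, with $\dim S=\dim S'$. Let $p$ be the projection onto $S$. By (\ref{gram}), the assignments $z^1_j\mapsto z^2_j$ and $r^1_j\mapsto r^2_j$ are isometric. They extend to unitaries $S\to S'$ and $S^\perp\to S'^\perp$, and we let $v$ be the direct sum of these.
\end{proof}

\section{Hermitian forms and triangular matrices}

Fix $N\in\mathbb{N}$ and a function $\nu\colon\{1,\ldots,N\}\to\{1,2\}$. Let $X=\C^{4N}$, with coordinates $z^i_j,r^i_j$. Write $X=X^1\oplus X^2$, where $X^i$ carries the coordinates with superscript $i$. Define the $j$th \emph{input} and \emph{output} by
\[
x_j=z^{\nu(j)}_j+r^{\nu(j)}_j\in\C,\qquad
o_j=\bigl(z^1_j,\,z^2_j,\,r^{3-\nu(j)}_j\bigr)\in\C^3.
\]
Then $(x,o)$ is a second system of coordinates on $X$. Let $e_j$ be the vector for which $x_j=1$ and all other inputs and outputs vanish. Put $d_j=N-j+1$, and
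\begin{align*}
X_j&=\{x_k=0\text{ and }o_k=0\text{ for all }k<j\},\\
X_j^\circ&=X_j\cap\{x_j=0\},\qquad O_j=X_j\cap\{x=0\}.
\end{align*}
Each of $X_j$ and $X_j^\circ$ is the sum of its intersections with $X^1$ and $X^2$, and the two differ only in the summand lying in $X^{\nu(j)}$.

We write $H(\omega)$ for the value $H(\omega,\omega)$ of a Hermitian form, and $I$ for the standard form $\sum(|z^i_j|^2+|r^i_j|^2)$. For a subspace $S$, let $\ind(H,S)$ be the largest dimension of a subspace of $S$ on which $H$ is positive definite. Call $H$ \emph{split} if $X^1$ and $X^2$ are $H$-orthogonal.

A linear map $E\colon\C^N\to(\C^3)^N$ is \emph{triangular} if $(Ex)_j$ depends only on $x_1,\ldots,x_j$. Its graph $\{o=Ex\}\subseteq X$ is spanned by the vectors $e_k+c_k$, where $c_k\in O_k$ is the $k$th column of $E$. Let $\T(H)$ be the open set of triangular maps on whose graphs $H$ is positive definite.

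We shall use repeatedly that the domain of a continuous open surjection is connected if its range and its fibres are connected.

\begin{lms}\label{conn}
The set $\T(H)$ is non-empty if and only if $\ind(H,X_j)\geq d_j$ for every $j$. In that case it is connected.
\end{lms}

\begin{proof}
The condition is necessary, since $e_j+c_j,\ldots,e_N+c_N$ lie in $X_j$. Assume that it holds. Let $\T_j(H)$ be the set of tuples $(c_j,\ldots,c_N)$, with $c_k\in O_k$, such that $H$ is positive definite on the span of the $e_k+c_k$. Then $\T_1(H)=\T(H)$, and $\T_{N+1}(H)$ is a point. The forgetful map $\T_j(H)\to\T_{j+1}(H)$ is open, so it suffices to show that its fibres are non-empty and connected.

Fix a point of $\T_{j+1}(H)$, and let $\Gamma$ be the corresponding span. Then $X_j=\C e_j\oplus O_j\oplus\Gamma$ and $X_j^\circ=O_j\oplus\Gamma$. The Schur complement
\begin{equation}\label{schur}
\overline H(\omega)=\min_{g\in\Gamma}H(\omega+g),\qquad\omega\in\C e_j\oplus O_j,
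\end{equation}
is a Hermitian form, and
\begin{equation}\label{index}
\begin{aligned}
\ind(H,X_j)&=d_j-1+\ind(\overline H,\C e_j\oplus O_j),\\
\ind(H,X_j^\circ)&=d_j-1+\ind(\overline H,O_j).
\end{aligned}
\end{equation}
The fibre is $F=\{c\in O_j\mid\overline H(e_j+c)>0\}$. By (\ref{index}), $\overline H$ has a positive vector. After a small perturbation, its $e_j$-coefficient is non-zero, and after scaling it is one. Thus $F\neq\emptyset$.

On a complex affine line in $O_j$, the function $\overline H(e_j+c)$ has the form $a|\zeta|^2+2\mathrm{Re}(b\zeta)+a'$ with $a,a'$ real. If non-empty, its set of positivity is a disc, a half-plane, the plane, or the complement of a point or of a closed disc. Each of these is connected. Any two points of $F$ lie on such a line, so $F$ is connected.
\end{proof}

The set $\T(H)$ need not be simply connected. The next result says that, for split forms, its loops can be absorbed at the two ends of a path.

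\begin{props}\label{paths}
Let $H$, $H^+$, and $H^-$ be split forms with $H^{\pm}\leq H$. Suppose that $H^+=H$ on $X^1$, that $H^-=H$ on $X^2$, and that $\T(H^+)$ and $\T(H^-)$ are non-empty. Then the space
\[
\Pa=\{\lambda\in\mathrm{C}([-1,1],\T(H))\mid\lambda(-1)\in\T(H^-),\ \lambda(1)\in\T(H^+)\}
\]
is non-empty and connected in the uniform topology.
\end{props}

\begin{proof}
Since $\T(H^\pm)\subseteq\T(H)$, Lemma \ref{conn} shows that $\Pa\neq\emptyset$. Any two members of $\Pa$ belong to the smaller space obtained by subtracting $\eta I$ from all three forms, provided that $\eta>0$ is small. We may therefore assume that $H$ is non-degenerate on every $X_j$ and every $X_j^\circ$.

Define $\Pa_j$ in the same way as $\Pa$, with $\T_j$ in place of $\T$. It is an open subset of a Banach space, and the forgetful map $\Pa_j\to\Pa_{j+1}$ is the restriction of a linear projection. It suffices to show that its fibres are non-empty and connected.

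Fix a member of $\Pa_{j+1}$. For $t\in[-1,1]$ it determines a form $\overline H_t$ and a set $F_t$, as in the proof of Lemma \ref{conn}. Using $H^\pm$ at $t=\pm1$, we also get forms $\overline H^\pm$ and non-empty connected open sets $F^\pm$. By (\ref{schur}) we have $\overline H^\pm\leq\overline H_{\pm1}$, so $F^\pm\subseteq F_{\pm1}$. The fibre consists of the continuous paths $c$ with $c(t)\in F_t$ and $c(\pm1)\in F^\pm$.

Let $D_t$ be the restriction of $\overline H_t$ to $O_j$. By non-degeneracy, $D_t$ is non-degenerate, and
\[
\overline H_t(e_j+c)=D_t(c-m_t)+\mu_t,
\]
where $m_t\in O_j$ and $\mu_t\neq0$ depend continuously on $t$. Choose a continuous family of linear automorphisms $S_t$ of $O_j$ with $D_t(S_tc)=D_1(c)$. The affine maps
\[
c\mapsto m_t+(\mu_t/\mu_1)^{1/2}S_t(c-m_1)
\]
identify every $F_t$ with the single connected open set $F=F_1$. The fibre becomes the space of paths in $F$ from $F^-$ to $F^+$. This space is non-empty. It is connected as soon as one of the maps $\pi_1(F^\pm)\to\pi_1(F)$ is surjective: given two paths, slide their endpoints together, and absorb the loop by which they then differ at the appropriate end.

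If $\mu_t>0$, then $F$ is star-shaped. If $\mu_t<0$, then $F$ is homotopy equivalent to $S^{2k-1}$, where $k=\ind(D_t,O_j)\geq1$. So $F$ is simply connected unless $\mu_t<0$ and $k=1$, which we now assume. We treat the case $\nu(j)=1$; for $\nu(j)=2$, use $X^2$, $H^-$, and $t=-1$ instead.

Since $\mu_t<0$, (\ref{index}) gives $\ind(H,X_j)=\ind(H,X_j^\circ)$. The form $H$ is split, and $X_j$ and $X_j^\circ$ have the same intersection with $X^2$. Hence
\[
\ind(H,X_j\cap X^1)=\ind(H,X_j^\circ\cap X^1).
\]
The form $H^+$ is also split, and agrees with $H$ on $X^1$. Therefore
\[
\ind(H^+,X_j^\circ)=\ind(H^+,X_j)\geq d_j,
\]
where the inequality holds because $\T(H^+)\neq\emptyset$. By (\ref{index}) for $H^+$, there is $w\in O_j$ with $\overline H^+(w)>0$. For large $R$, the loop $\theta\mapsto Re^{i\theta}w$ lies in $F^+$.

We also have $D_1(w)\geq\overline H^+(w)>0$. As $k=1$, the form $D_1$ is negative definite on the $D_1$-orthogonal complement of $w$. It follows that $c\mapsto D_1(c-m_1,w)$ is a homotopy equivalence from $F$ to $\C\setminus\{0\}$. For large $R$ the image of our loop winds once around zero. Thus $\pi_1(F^+)\to\pi_1(F)$ is surjective.
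\end{proof}

\section{Components of the unitary group}

We return to the extension $A\subseteq A'$. The goal of this section is the following theorem.

\begin{thms}\label{step}
For data of Type I or Type II, an invertible element of $A$ which is connected to $1$ in $\mathrm{GL}(A')$ is connected to $1$ in $\mathrm{GL}(A)$.
\end{thms}

We begin by linearising the elements of $A'$. A \emph{network} consists of $N$ and $\nu$ as in Section 4, together with columns $\gamma_j\in f\M_{n,1}(A)$ and rows $\delta_{jk}\in\M_{1,3}(f\M_n(A)f)$, for $1\leq k<j\leq N$. In any representation of $A$ on $\Hi$, a pair $(\xi,o)\in\Hi\oplus\Ki^{3N}$ determines inputs
\begin{equation}\label{inputs}
x_j=\gamma_j\xi+\sum_{k<j}\delta_{jk}o_k\in\Ki.
\end{equation}
Let $\Xi(\xi,o)$ be the vector of $X\otimes\Ki$ with coordinates $(x,o)$. The operator $\Xi$ is given by a matrix over $A$.

In a model, the equations (\ref{exact}) with index $j$ say exactly that $o_j=\Lambda_jx_j$, where $\Lambda_j$ is the column
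\[
\bigl(p,\ vp,\ v(f-p)\bigr)\ \text{ if }\nu(j)=1,\qquad
\bigl(pv^*,\ vpv^*,\ (f-p)v^*\bigr)\ \text{ if }\nu(j)=2.
\]
Given $\xi$, these equations and (\ref{inputs}) determine $o$ recursively. We call this $o$ the \emph{response} to $\xi$.

A \emph{readout} is a row $Y=(\alpha,\beta)$ over $A$, viewed as an operator $\Hi\oplus\Ki^{3N}\to\Hi$. It represents the element $y\in A'$ given by $y\xi=\alpha\xi+\beta o$, where $o$ is the response to $\xi$. Each of $px_j$, $vx_j$, and $v^*x_j$ can be read from $o_j$, for a suitable value of $\nu(j)$. So any word in elements of $A$ and entries of $p,v,v^*$ is represented by a readout, with one index $j$ for each of these entries. By concatenating networks, we can represent finitely many elements of the dense $*$-algebra spanned by such words with a single network.

Fix a network. Let $\mathcal N$ be the real vector space of Hermitian forms on $X$ spanned by the real and imaginary parts of
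\[
z^1_j\overline{z^1_k}-z^2_j\overline{z^2_k},\qquad
r^1_j\overline{r^1_k}-r^2_j\overline{r^2_k},\qquad
z^i_j\overline{r^i_k}.
\]
These forms are split. Put $P_1=\sum_j|z^1_j|^2$ and $P_2=\sum_j|r^2_j|^2$. We identify forms with Hermitian matrices.

\begin{dfs}\label{cert}
Let $H\in\mathcal N+(0,\infty)I$ and $K\geq0$, and put
\[
\mathbf H=H\otimes f-KP_1\otimes b_1-KP_2\otimes b_2.
\]
The pair $(H,K)$ is a \emph{certificate} for the readout $Y$ if $Y^*Y-\Xi^*\mathbf H\,\Xi$ is positive and invertible in $C=g\M_{1+3nN}(A)g$, where $g=1\oplus f^{\oplus3N}$.
\end{dfs}

\begin{lms}\label{exists}
A readout which represents an invertible element of $A'$ has a certificate.
\end{lms}

\begin{proof}
Let $Y$ represent the invertible element $y$. It suffices to obtain a positive invertible element with $H\in\mathcal N$, since we can then add a small multiple of $I$.

Suppose that this is impossible. The convex set of elements $Y^*Y-\Xi^*\mathbf H\,\Xi$, with $H\in\mathcal N$ and $K\geq0$, then misses the open cone of positive invertible elements of $C$. By the Hahn--Banach theorem, some state $\varphi$ of $C$ is non-positive on this set. As $H$ ranges over a vector space and $K$ over $[0,\infty)$, the state $\varphi$ vanishes on
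\[
Y^*Y,\qquad\Xi^*(H\otimes f)\Xi\quad(H\in\mathcal N),\qquad\Xi^*(P_i\otimes b_i)\Xi\quad(i=1,2).
\]
The vector states of $C$ arising from finite-dimensional representations of $A$ form a convex set which detects positivity, since $A$ is RFD. They are therefore weak$^*$ dense in the state space. We obtain a sequence of representations $\pi$ and of unit vectors $(\xi,o)$, whose index we suppress, with the following properties. First, $Y(\xi,o)\to0$. Second, the coordinates $z^i_j,r^i_j$ of $\Xi(\xi,o)$ satisfy (\ref{gram}) with errors tending to zero. Third,
\[
\langle b_1z^1_j,z^1_j\rangle\to0\quad\text{and}\quad\langle b_2r^2_j,r^2_j\rangle\to0.
\]

We perturb these vectors so that Lemma \ref{supply} applies. Since $b_i\geq\epsilon$ on $L_i$, the component of $z^1_j$ in $L_1$ and the component of $r^2_j$ in $L_2$ tend to zero. Remove these components. Let $G_i\in\M_{2N}(\C)$ be the Gram matrix of the resulting family $(z^i,r^i)$, and let $G$ be the block diagonal part of $G_1$ with respect to $z^1$ and $r^1$. Then $\eta=\max_i\|G-G_i\|$ tends to zero.

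The matrix $G-G_i+\eta1$ is positive semidefinite, with norm at most $2\eta$. By (\ref{room}), it is the Gram matrix of a family of $2N$ vectors in
\[
\Ki(\sigma^{\oplus2N})\ominus L_i(\sigma^{\oplus2N}).
\]
Add this family to $(z^i,r^i)$, working in $\pi\oplus\sigma^{\oplus2N}$. Both new families have Gram matrix $G+\eta1$, and they satisfy all the hypotheses of Lemma \ref{supply}. They differ from the original families by vectors tending to zero.

Lemma \ref{supply} now gives a sequence of models, containing the representations $\pi$, in which the original vectors satisfy $o_j-\Lambda_jx_j\to0$. By induction on $j$ using (\ref{inputs}), the difference between $o$ and the response to $\xi$ tends to zero. Hence $y\xi\to0$. As $y$ is invertible, $\xi\to0$. But then $o\to0$ as well, which is absurd since $(\xi,o)$ is a unit vector.
\end{proof}

Given a certificate $(H,K)$, put
\[
H^-=H-KP_1,\qquad H^+=H-KP_2.
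\]
Every member of $\mathcal N$ vanishes on the graphs of the two triangular maps
\[
\{z^1=z^2=x,\ r^1=r^2=0\}\quad\text{and}\quad\{z^1=z^2=0,\ r^1=r^2=x\}.
\]
Moreover, $P_2$ vanishes on the first graph and $P_1$ on the second. These maps therefore lie in $\T(H^+)$ and $\T(H^-)$, respectively, and \emph{the forms $H,H^+,H^-$ satisfy the hypotheses of Proposition \ref{paths}}. For Type II we can say more.

\begin{lms}\label{count}
For data of Type II and any certificate $(H,K)$, the set $\T(H-KP_1-KP_2)$ is non-empty.
\end{lms}

\begin{proof}
Fix $j$, and put
\[
k_i=\ind(H,X_j\cap X^i),\qquad k_i'=\ind(H-KP_i,X_j\cap X^i).
\]
By Lemma \ref{conn}, we must show that $a=d_j-k_1'-k_2'$ is at most zero. The same lemma, applied to $H^-$ and $H^+$, gives
\[
a'=k_1'+k_2-d_j\geq0\quad\text{and}\quad k_1-k_1'\geq a.
\]
Note that $k_2-k_2'=a+a'$.

Work in a representation $\sigma$ satisfying (\ref{typeII}). Put $\kappa=\dim\Ki$, $\rho_1=\kappa-\rank\sigma(b_1)$, and $\rho_2=\rank\sigma(b_2)$, so that $\rho_1-\rho_2>\dim\sigma$. Since $H$ is split and the $b_i$ are projections,
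\begin{align*}
\ind(\mathbf H,X_j\otimes\Ki)&=\kappa(k_1'+k_2)+\rho_1(k_1-k_1')-\rho_2(k_2-k_2')\\
&\geq\kappa d_j+a'(\kappa-\rho_2)+a(\rho_1-\rho_2)\\
&\geq\kappa d_j+a(\rho_1-\rho_2).
\end{align*}

On the other hand, let $Y=(\alpha,\beta)$ be the readout being certified. Consider the vectors $\Xi(0,o)$ with $\beta o=0$ and $o_k=0$ for $k<j$. By (\ref{inputs}) they lie in $X_j\otimes\Ki$, which has dimension $4\kappa d_j$. They form a subspace of dimension at least $3\kappa d_j-\dim\sigma$, on which $\mathbf H$ is negative definite by Definition \ref{cert}. Hence
\[
\ind(\mathbf H,X_j\otimes\Ki)\leq\kappa d_j+\dim\sigma.
\]
Comparing the two estimates gives $a<1$, and $a$ is an integer.
\end{proof}

We can now describe the exchange mentioned in the introduction. Let $E$ be a triangular matrix with entries in $f\M_n(A)f$. The equation $o=Ex$, together with (\ref{inputs}), can be solved recursively. The solution is $o=R_E\xi$, where $R_E$ is a column over $A$ depending continuously on $E$. Put
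\[
Y[E]=\alpha+\beta R_E\in A.
\]
Suppose that $(H,K)$ is a certificate for $Y$, and that $\mathbf H$ is non-negative on the graph of $E$ in every representation. Then, for some $c>0$ independent of the representation,
\begin{equation}\label{left}
\|Y[E]\xi\|^2\geq c\,\|(\xi,R_E\xi)\|^2\geq c\,\|\xi\|^2.
\end{equation}
Thus $Y[E]$ is left invertible in $A$.

\begin{proof}[Proof of Theorem \ref{step}]
Let $y\in\mathrm{GL}(A)$ be connected to $1$ in $\mathrm{GL}(A')$. We may take the path to be polygonal, with vertices in the $*$-algebra generated by $A$ and the entries of $p$ and $v$. There are then one network and a continuous path of readouts $Y_\tau$, $\tau\in[0,1]$, each representing an invertible element, with $Y_0=(1,0)$ and $Y_1=(y,0)$.

Each $Y_\tau$ has a certificate, by Lemma \ref{exists}. The certificates for a given readout form a convex set, and each of them also certifies all nearby readouts. A partition of unity therefore gives certificates $(H_\tau,K_\tau)$ for $Y_\tau$ which depend continuously on $\tau$.

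We claim that there is a continuous path $s\mapsto(\tau(s),E_s)$, $s\in[0,1]$, where $\tau(0)=0$, $\tau(1)=1$, and $E_s$ is a triangular matrix over $f\M_n(A)f$ on whose graph $\mathbf H_{\tau(s)}$ is non-negative.

\smallskip
\noindent\emph{Type I.} Let $\Pa_\tau$ be the space of Proposition \ref{paths} for the forms $H_\tau$ and $H_\tau^\pm$. The set $\{(\tau,\lambda)\mid\lambda\in\Pa_\tau\}$ is open in the product of $[0,1]$ and a Banach space. Its fibres over $[0,1]$ are non-empty and connected. It is therefore connected, and hence path connected. Choose a path $(\tau(s),\lambda_s)$ in it with $\tau(0)=0$ and $\tau(1)=1$. For $0<\eta<1$, define
\[
\widetilde E_s(t)=\begin{cases}
\lambda_s(-1)&\text{if }-1\leq t\leq-\eta,\\
\lambda_s(t/\eta)&\text{if }|t|\leq\eta,\\
\lambda_s(1)&\text{if }\eta\leq t\leq1.
\end{cases}
\]
The operator $\mathbf H_\tau$ is obtained by applying the matrix-valued function
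\[
H_\tau(t)=H_\tau-K_\tau(t_-P_1+t_+P_2)
\]
to $h$. We have $H_\tau(t)\geq H_\tau^-$ for $t\in[-1,0]$, and $H_\tau(t)\geq H_\tau^+$ for $t\in[0,1]$. Also, $H_\tau(t)\to H_\tau$ as $t\to0$, uniformly in $\tau$. By compactness, for small $\eta$ the form $H_{\tau(s)}(t)$ is positive definite on the graph of $\widetilde E_s(t)$, for all $s$ and $t$. Take $E_s=\widetilde E_s(h)$.

\smallskip
\noindent\emph{Type II.} Put $H'_\tau=H_\tau-K_\tau(P_1+P_2)$, so that $\mathbf H_\tau\geq H'_\tau\otimes f$. By Lemmas \ref{conn} and \ref{count}, the open set $\{(\tau,E)\mid E\in\T(H'_\tau)\}$ has non-empty connected fibres over $[0,1]$. It is therefore path connected, and the claim holds with scalar matrices $E_s$.

\smallskip
Given the claim, put $y_s=Y_{\tau(s)}[E_s]$. This is a continuous path in $A$ from $1$ to $y$, and each $y_s$ is left invertible by (\ref{left}). The projections $y_s(y_s^*y_s)^{-1}y_s^*$ vary continuously and start at $1$, so they are all equal to $1$. Hence every $y_s$ is invertible.
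\end{proof}

\begin{rems}{\rm
The freedom in $v$ is what makes the forms in $\mathcal N$ split. If one imposed $v=f$, so that $p=p'$, then certificates could also involve inner products between $X^1$ and $X^2$, and Proposition \ref{paths} would not apply. Some such failure is inevitable, in view of Lin's theorem.}
\end{rems}

\section{The simple algebra}

\begin{proof}[Proof of Theorem \ref{embed}]
We construct unital inclusions $A=A_0\subseteq A_1\subseteq\cdots$ of separable RFD algebras. Once $A_k$ is known, choose for each $n$ a countable dense subset of the projections in $\M_n(A_k)$, containing the subset chosen at the previous stage. Then add the following countably many tasks to a list.
\begin{enumerate}[{\rm (a)}]
\item One task for each chosen projection $f\in\M_n(A_k)$, each $h$ in a countable dense set of self-adjoint contractions in $f\M_n(A_k)f$, and each rational $\epsilon\in(0,1)$.
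\item One task for each chosen non-zero projection $q\in A_k$.
\end{enumerate}
We perform one task at each stage, in a diagonal order, so that every task is eventually performed. Suppose that a task comes up at stage $l$.

In case (a), if the spectrum of $h$ misses $(-\epsilon,\epsilon)$, put $A_{l+1}=A_l$ and let $p=p'$ be the positive spectral projection of $h$. Otherwise, let $A_{l+1}=A_l'$ for the Type I data given by $f$, $h$, and $\epsilon$. By (\ref{relations}), in either event the conclusion of Definition \ref{propP} holds for $(f,h,\epsilon)$ in $A_{l+1}$.

In case (b), choose a finite-dimensional representation $\sigma$ of $A_l$ with $\sigma(q)\neq0$, and an integer $n>2\dim\sigma$. Put
\[
f=1_n,\qquad b_1=1_n-q^{\oplus n},\qquad b_2=1\oplus0_{n-1},\qquad\epsilon=1/2.
\]
The left side of (\ref{typeII}) equals $n\,\rank\sigma(q)-\dim\sigma$, which exceeds $\dim\sigma$. So these are Type II data, and we put $A_{l+1}=A_l'$. In $\M_n(A_{l+1})$ we have
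\[
1\oplus0_{n-1}\leq p'\sim p\leq q^{\oplus n},
\]
so $q$ is full in $A_{l+1}$.

Let $B$ be the inductive limit. It is separable and unital. It is quasidiagonal, being the closure of an increasing union of RFD subalgebras. Each $A_k$ has a tracial state, and any weak$^*$ cluster point of state extensions of these is a tracial state on $B$.

Every projection in $\M_n(B)$ is unitarily equivalent to a chosen one. If $h$ is replaced by a self-adjoint element within $\delta$ of it, the inequalities of Definition \ref{propP} persist with $\epsilon+\delta$ in place of $\epsilon$. The tasks (a) therefore give property (P).

By Proposition \ref{conseq}(ii), a non-zero closed ideal of $B$ contains a non-zero projection. This projection is unitarily equivalent to one of those in (b), and so is full. Hence $B$ is simple.

Finally, let $u\in\mathrm{U}(A)$ belong to $\mathrm{U}_0(B)$. Approximating a path by a polygonal one, we see that $u$ is connected to $1$ in $\mathrm{GL}(A_k)$ for some $k$. By $k$ applications of Theorem \ref{step}, it is connected to $1$ in $\mathrm{GL}(A)$. Polar decomposition then gives $u\in\mathrm{U}_0(A)$.
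\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{embed} to $A=\mathrm{C}(S^4,\M_2)$. The resulting algebra $B$ is simple and has a tracial state, so it is stably finite. Statement (i) is Proposition \ref{conseq}.

We have
\[
\mathrm{U}(A)/\mathrm{U}_0(A)\cong\pi_4(\mathrm{U}(2))\cong\mathbb{Z}/2\mathbb{Z},\qquad
\mathrm{K}_1(A)\cong\mathrm{K}^1(S^4)=0.
\]
Let $u\in\mathrm{U}(A)\setminus\mathrm{U}_0(A)$. Its class in $\mathrm{K}_1(B)$ is zero, whereas $u\notin\mathrm{U}_0(B)$ by Theorem \ref{embed}. This proves (ii), and (iii) follows from Lin's theorem (\cite[Lemma 2.2]{L1}).
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} shows that stable rank one cannot be dropped from the theorem of Coward, Elliott, and Ivanescu, even for simple quasidiagonal algebras. Problem \ref{problem} makes no assumption of nuclearity, and our construction gives no reason to expect $B$ to be nuclear, or even exact. We do not settle the following variant.

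\begin{qus}
Is there a simple, stably finite, nuclear C$^*$-algebra with algebraic Cuntz semigroup and non-zero real rank?
\end{qus}

\noindent
We also do not know whether $V(B)$ is a refinement monoid, as it would be in real rank zero. This leads to a last question, which is related to the realisation problem for refinement monoids discussed in \cite{ABCPV}.

\begin{qus}
Are there simple and stably finite C$^*$-algebras with isomorphic Cuntz semigroups, exactly one of which has real rank zero?
\end{qus}

\end{document}
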